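# A short proof of duality for the coupled Wright–Fisher diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favero, Hult and Koski showed that the multi-locus Wright–Fisher diffusion with mutation and pairwise selection is dual to a jump process with coalescence, mutation, single branching and double branching. We give a short, elementary proof of their theorem in full generality. The moment equations of the diffusion coincide with the first-jump equations of the jump process, and one inequality shows that iterating them converges geometrically. This gives the duality, the non-explosion of the dual and an error bound at the same time. No duality theorem, uniform integrability argument or estimate of the dual's rates is needed.

## 1. Previous work and what is new

The coupled Wright–Fisher diffusion was introduced by Aurell, Ekeberg and Koski [2]. Favero, Hult and Koski [7, Theorem 1] found its dual with respect to $F(x,n)=x^n/k(n)$, where the $k(n)$ are the stationary moments. Duality functions of this form were used by Barbour, Ethier and Griffiths [3], and later in [5, 9].

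The difficulty is to pass from generators to processes, because $F$ and the jump rates are unbounded and $k$ is generally unknown. After computing the generator, the proof in [7] uses:

1. the duality theorem of Ethier and Kurtz [6, Corollary 4.4.13];
2. a reduction, from [3], of its hypotheses to the uniform integrability of a dominating function along the stopped dual;
3. an exponential lower bound on $k$, to construct that function;
4. bounds on the dual's total coalescence and branching rates, derived in an appendix;
5. a Lyapunov estimate for the stopped dual.

I know of no other proof of the theorem. It is used as a quoted result in [4]. The recent one-locus gamma duality of Sant, Jenkins and Ruggiero [12] also follows the route of [3]. The multi-type Bernstein dualities of Hummel [10] and Angtuncio Hernández [1] concern one locus and a different, coefficient-valued dual.

**What is new.** We replace all of 1–5 by one inequality, (8) below, and an iteration. Two observations make this possible.

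- The error can be estimated on the unnormalised moments $\mathbb E_x[X_t^n]$. These lie in $[0,1]$, and their equations do not involve $k$.
- Non-explosion need not be proved beforehand. It follows by integrating the error bound against the stationary law.

We also shorten the generator calculation to a few lines. The geometric error bound (5), which is not in [7], comes at no extra cost.

The tools themselves are classical. Expansion by the number of jumps is due to Feller [8], and weight functions are standard for jump processes [11]. Moment methods for Wright–Fisher diffusions go back at least to Shiga [13]. As in [3, 7], we use the simplex constraint to make coefficients nonnegative, and stationarity to obtain zero row sums.

## 2. The theorem

Let $I=I_1\sqcup\dots\sqcup I_L$ be a finite set, where $I_l$ is the set of alleles at locus $l$ and $|I_l|\ge2$. The state space is
$$
S=\Big\{x\in[0,1]^I:\ \sum_{i\in I_l}x_i=1\text{ for all }l\Big\}.
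$$
Let $\mathbb N=\{0,1,\dots\}$, and let $e_i$ be the unit vectors. For $n\in\mathbb N^I$ write
$$
x^n=\prod_i x_i^{n_i},\qquad n^{(l)}=\sum_{i\in I_l}n_i,\qquad |n|=\sum_i n_i .
$$

The model has the following nonnegative parameters:

- mutation rates $u_{ij}$, which vanish unless $i$ and $j$ are distinct alleles at the same locus;
- one-locus selection coefficients $h_i$;
- pairwise selection coefficients $J_{ij}=J_{ji}$, which vanish when $i$ and $j$ are at the same locus.

Put $d_{ij}(x)=x_i(\delta_{ij}-x_j)$ if $i$ and $j$ are at the same locus, and $d_{ij}=0$ otherwise. The coupled Wright–Fisher diffusion $X$ is the diffusion on $S$ with generator
$$
\mathcal L=\frac12\sum_{i,j}d_{ij}\,\partial_i\partial_j
+\sum_{i,j}(u_{ji}x_j-u_{ij}x_i)\,\partial_i
+\sum_{i,j}d_{ij}\,(h+Jx)_j\,\partial_i .
$$
This is the generator of [7], with a single index in place of the pair (locus, allele). From this definition we use only that, for polynomials $f$,
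$$
\mathbb E_x f(X_t)=f(x)+\int_0^t\mathbb E_x\,\mathcal Lf(X_s)\,ds. \tag{1}
$$

Let $H_l=\sum_{i\in I_l}h_i$ and $K_{lr}=\sum_{i\in I_l,\,j\in I_r}J_{ij}$. Define $a(n,m)\ge0$ by the following table. Set $a(n,m)=0$ for all other $m$, including $m=n$.

| Event | $m$ | Range | $a(n,m)$ |
|---|---|---|---|
| coalescence | $n-e_i$ | $n_i\ge2$ | $\binom{n_i}{2}$ |
| mutation | $n-e_i+e_j$ | $n_i\ge1,\ j\ne i$ | $n_iu_{ji}$ |
| single branching | $n+e_j$ | $j\in I_l$ | $n^{(l)}(H_l-h_j)+(Jn)_j$ |
| double branching | $n+e_i+e_j$ | $i\in I_l,\ j\in I_r,\ l<r$ | $(n^{(l)}+n^{(r)})(K_{lr}-J_{ij})$ |

Here $K_{lr}-J_{ij}$ is the sum of $J$ over all pairs in $I_l\times I_r$ other than $(i,j)$. This is the rate as [7] describes it in words. The displayed formula there has a misprint in its summation range; see Remark 1.

Finally, put
$$
\lambda(n)=\sum_l\binom{n^{(l)}}2+\sum_{i,j}n_iu_{ij}
+\sum_l\sum_{i\in I_l}n_i(H_l-h_i)+\sum_{l<r}(n^{(l)}+n^{(r)})K_{lr}. \tag{2}
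$$

**Theorem** (Favero–Hult–Koski, with an added error bound). *Suppose that $X$ has a stationary distribution $\pi$ with $\pi(x_i=0)=0$ for all $i$. Put*
$$
k(n)=\int x^n\,\pi(dx)\in(0,1],\qquad F(x,n)=\frac{x^n}{k(n)},
$$
*and*
$$
q(n,m)=a(n,m)\frac{k(m)}{k(n)}\quad(m\ne n),\qquad q(n,n)=-\lambda(n). \tag{3}
$$
*Then $q$ is the rate matrix of a non-explosive Markov jump process $N$ on $\mathbb N^I$. For all $x\in S$, $n\in\mathbb N^I$ and $t\ge0$,*
$$
\mathbb E_x F(X_t,n)=\mathbb E_n F(x,N_t). \tag{4}
$$
*Moreover, let $\sigma_p$ be the time of the $p$-th jump of $N$. There is a constant $c$, depending only on the model parameters, such that for all $p\ge1$,*
$$
0\le \mathbb E_xF(X_t,n)-\mathbb E_n\big[F(x,N_t);\,t<\sigma_p\big]
\le\Big(\frac34\Big)^p\,\frac{e^{ct}\,2^{|n|}}{k(n)}. \tag{5}
$$

These are the hypotheses of [7]. In particular, mutation may be parent dependent, $\pi$ need not be reversible, and $x$ may lie on the boundary of $S$.

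## 3. Proof

Every sum over $m$ below has finitely many nonzero terms.

### Step 1. The generator on monomials

We claim that, on $S$,
$$
\mathcal Lx^n=\sum_m a(n,m)\,x^m-\lambda(n)\,x^n. \tag{6}
$$

Applied to $x^n$, the first two sums in $\mathcal L$ give
$$
\sum_i\binom{n_i}2x^{n-e_i}-\sum_l\binom{n^{(l)}}2x^n
+\sum_{i,j}n_iu_{ji}\,x^{n-e_i+e_j}-\sum_{i,j}n_iu_{ij}\,x^n ,
$$
where terms with zero coefficient are omitted. These are the first two rows of the table and the first two terms of (2).

For $j\in I_l$ we have $\sum_i d_{ij}\partial_ix^n=(n_j-n^{(l)}x_j)\,x^n$. Since $J$ is symmetric, the third sum in $\mathcal L$ therefore gives $x^n$ times
$$
\sum_i n_ih_i+\sum_j(Jn)_jx_j
-\sum_l n^{(l)}\sum_{j\in I_l}h_jx_j
-\sum_{l<r}(n^{(l)}+n^{(r)})\sum_{i\in I_l,\,j\in I_r}J_{ij}x_ix_j .
$$
Both $(x_j)_{j\in I_l}$ and $(x_ix_j)_{i\in I_l,\,j\in I_r}$ sum to one, so
$$
-\sum_{j\in I_l}h_jx_j=\sum_{j\in I_l}(H_l-h_j)x_j-H_l,
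$$
$$
-\sum_{i\in I_l,\,j\in I_r}J_{ij}x_ix_j=\sum_{i\in I_l,\,j\in I_r}(K_{lr}-J_{ij})x_ix_j-K_{lr}.
$$
Substituting gives the last two rows of the table and the last two terms of (2). This proves (6).

By (1) and stationarity, $\int\mathcal Lx^n\,d\pi=0$. Integrating (6) thus gives
$$
\sum_m a(n,m)\,k(m)=\lambda(n)\,k(n). \tag{7}
$$
Hence the rows of $q$ sum to zero, and $q$ defines a jump process $N$ up to its explosion time $\lim_p\sigma_p$. We set $\sigma_0=0$, and $\sigma_p=\infty$ if there are fewer than $p$ jumps.

### Step 2. One inequality

There is a constant $c>0$ such that
$$
\sum_m a(n,m)\,2^{|m|-|n|}\le\tfrac34\big(\lambda(n)+c\big)\qquad\text{for all }n. \tag{8}
$$
Indeed, coalescence contributes
$$
\tfrac12\sum_i\binom{n_i}2\le\tfrac12\sum_l\binom{n^{(l)}}2\le\tfrac12\lambda(n).
$$
The other entries of the table are finitely many linear functions of $n$, and they have $|m|-|n|\le2$. So they contribute at most $B|n|$ for some constant $B$. Since $\lambda(n)\ge\sum_l\binom{n^{(l)}}2$ grows quadratically in $|n|$, the difference $B|n|-\frac14\lambda(n)$ is bounded above. This proves (8).

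### Step 3. Iteration

For nonnegative measurable functions $f$ on $[0,\infty)\times\mathbb N^I$, define
$$
(Tf)(t,n)=\int_0^t e^{-\lambda(n)s}\sum_m a(n,m)\,f(t-s,m)\,ds .
$$
The operator $T$ is linear and preserves order. For $w(t,n)=e^{ct}2^{|n|}$, inequality (8) gives
$$
(Tw)(t,n)\le \tfrac34\,w(t,n)\int_0^t(\lambda(n)+c)\,e^{-(\lambda(n)+c)s}\,ds\le\tfrac34\,w(t,n). \tag{9}
$$

Fix $x\in S$ and put
$$
v(t,n)=\mathbb E_x[X_t^n],\qquad
v_p(t,n)=k(n)\,\mathbb E_n\big[F(x,N_t);\ \sigma_p\le t<\sigma_{p+1}\big].
$$
In particular, $v_0(t,n)=e^{-\lambda(n)t}x^n$.

By (1) and (6),
$$
\partial_tv(t,n)=\sum_m a(n,m)\,v(t,m)-\lambda(n)\,v(t,n),\qquad v(0,n)=x^n.
$$
Variation of constants turns this into
$$
v=v_0+Tv .
$$

The first jump of $N$ from $n$ occurs in $ds$ and leads to $m\neq n$ with probability $e^{-\lambda(n)s}q(n,m)\,ds$. Conditioning on this jump and using $k(n)q(n,m)=a(n,m)k(m)$ gives
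$$
v_{p+1}=Tv_p .
$$

Iterating these two identities yields $v=v_0+\dots+v_{p-1}+T^pv$. Since $0\le v\le1\le w$, inequality (9) implies
$$
0\le v-(v_0+\dots+v_{p-1})\le(3/4)^p\,w .
$$
Dividing by $k(n)$ gives (5).

### Step 4. Conclusion

Integrate (5) against $\pi(dx)$. Since $\pi$ is stationary and $\int F(x,m)\,\pi(dx)=1$ for every $m$, we obtain
$$
1-\mathbb P_n(t<\sigma_p)\le\Big(\frac34\Big)^p\,\frac{e^{ct}\,2^{|n|}}{k(n)} .
$$
The right side tends to $0$ as $p\to\infty$, for every $t$, so $N$ does not explode. Letting $p\to\infty$ in (5) now gives (4), by monotone convergence. ∎

## 4. Remarks

Neither remark is used in the proof.

**Remark 1 (the misprint in the double-branching rate).** In our notation, [7] prints the factor $K_{lr}-J_{ij}$ as
$$
\sum_{i'\ne i}\ \sum_{j'\ne j}J_{i'j'}\qquad\text{instead of}\qquad\sum_{(i',j')\ne(i,j)}J_{i'j'},
$$
where $i'\in I_l$ and $j'\in I_r$. The first form is repeated in [4]. The second is the intended one: the text after the theorem in [7] describes the sum as running over all couples of types except the given couple, and the identity used in the proof there has the factor $1-\delta_{ii'}\delta_{jj'}$.

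Read literally, the first form makes the statement false. Take $I_1=\{1,2\}$, $I_2=\{3,4\}$ and $J_{13}=J_{31}=1$, with all other entries of $J$ zero. Take positive parent-independent mutation rates, so that a stationary density exists [2]. The literal reading deletes the jumps to $n+e_1+e_4$ and $n+e_2+e_3$, which have positive rates for $n\ne0$. By (7), the row with the stated diagonal entry $-\lambda(n)$ then has a strictly negative sum.

Adjusting the diagonal does not repair this. The resulting generator $Q'$ satisfies
$$
\mathcal LF(\cdot,n)(x)-Q'F(x,\cdot)(n)=|n|\,F(x,n)\,\big(x_1x_4+x_2x_3-\gamma_n\big),
$$
where $\gamma_n=[k(n+e_1+e_4)+k(n+e_2+e_3)]/k(n)$ does not depend on $x$. For $n\neq0$ the right side is not identically zero on $S$. But (4) would force the left side to vanish, by conditioning on the first jump and differentiating at $t=0$.

**Remark 2 (the hypothesis on $\pi$).** The condition $\pi(x_i=0)=0$ was used only to ensure that $k>0$. If the mutation rates are irreducible at each locus, then $k>0$ holds for every stationary $\pi$.

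To see this, suppose that $k(n)=0$. Identity (7) holds for every stationary $\pi$, and it gives $k(n-e_i+e_j)=0$ whenever $n_iu_{ji}>0$. By irreducibility, $k(m)=0$ for every $m$ with $m^{(l)}=n^{(l)}$ for all $l$. This is impossible, because
$$
1=\prod_l\Big(\sum_{i\in I_l}x_i\Big)^{n^{(l)}}
$$
is a linear combination of the corresponding monomials $x^m$.

## References

1. O. Angtuncio Hernández, *Multivariate Bernstein duality for tournament Wright–Fisher diffusions*, arXiv:2611.13731 (2026).
2. E. Aurell, M. Ekeberg and T. Koski, *On a multilocus Wright–Fisher model with mutation and a Svirezhev–Shahshahani gradient-like selection dynamics*, arXiv preprint (2019).
3. A. D. Barbour, S. N. Ethier and R. C. Griffiths, *A transition function expansion for a diffusion model with selection*, Ann. Appl. Probab. 10 (2000), 123–162.
4. C. Boetti and M. Ruggiero, *Filtering coupled Wright–Fisher diffusions*, arXiv:2410.11429 (2024).
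5. A. M. Etheridge and R. C. Griffiths, *A coalescent dual process in a Moran model with genic selection*, Theor. Popul. Biol. 75 (2009), 320–330.
6. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
7. M. Favero, H. Hult and T. Koski, *A dual process for the coupled Wright–Fisher diffusion*, J. Math. Biol. 82 (2021); arXiv:1906.02668. Our comments refer to the arXiv text.
8. W. Feller, *On the integro-differential equations of purely discontinuous Markoff processes*, Trans. Amer. Math. Soc. 48 (1940), 488–515.
9. R. C. Griffiths, P. A. Jenkins and S. Lessard, *A coalescent dual process for a Wright–Fisher diffusion with recombination and its application to haplotype partitioning*, Theor. Popul. Biol. 112 (2016), 126–138.
10. S. Hummel, *Multi-type Λ-Wright–Fisher processes with polynomial drift: Bernstein duality, long-term behaviour, and simulation of moments*, arXiv:2610.14831 (2026).
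11. S. P. Meyn and R. L. Tweedie, *Stability of Markovian processes III: Foster–Lyapunov criteria for continuous-time processes*, Adv. Appl. Probab. 25 (1993), 518–548.
12. J. Sant, P. A. Jenkins and M. Ruggiero, *A tractable transition function for the Wright–Fisher diffusion with selection via gamma duality*, arXiv:2611.08623 (2026).
13. T. Shiga, *Diffusion processes in population genetics*, J. Math. Kyoto Univ. 21 (1981), 133–151.
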